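\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}

\title[Liftable finite groups]{A short proof of the corrected classification of liftable finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Khare and Merkurjev proposed a classification of the finite groups all of whose mod $p$ representations lift mod $p^2$. Their list is incomplete: Scavia showed that generalized quaternion groups also have this property. We give a short, self-contained proof of the corrected classification, for all local coefficient rings with square-zero maximal ideal. The non-lifting results follow from the binomial theorem. The lifting result for quaternion groups follows from the formula for the square of a sum, one commutative diagram, and Poincar\'e duality.
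\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a finite group and $R$ is a commutative local ring whose maximal ideal $\m$ satisfies $\m^2=0$ and whose residue field $k$ has characteristic $p>0$. All $kG$-modules are finite-dimensional. A $kG$-module \emph{lifts to $R$} if it is the reduction of an $R$-free $RG$-module. Equivalently, the homomorphism $G\to\GL_n(k)$ lifts to $\GL_n(R)$.

We call $G$ \emph{$R$-liftable} if every $kG$-module lifts to $R$. We call it \emph{$p$-liftable} if it is $\Z/p^2$-liftable, and \emph{liftable} if it is $R$-liftable for every $R$.

\begin{theorem}\label{main}
The following are equivalent.
\begin{enumerate}
\item $G$ is liftable.
\item $G$ is $p$-liftable for every prime $p$.
\item $G$ has order $2^n$ or $3\cdot2^n$ for some $n\ge0$, and its Sylow $2$-subgroups are cyclic or generalized quaternion.
\item $G$ is isomorphic to $P$, $C_3\times P$ or a semidirect product $C_3\rtimes P$, where $P$ is a cyclic or generalized quaternion $2$-group, or $G$ is the binary tetrahedral or the binary octahedral group.
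\end{enumerate}
\end{theorem}

\subsection*{Previous results, and a necessary correction}
Khare and Larsen \cite{KL}, working with finite residue fields, settled the problem for all $p$-groups except the generalized quaternion groups. Khare and Merkurjev \cite[Theorem 1.1]{KM} asserted that (1) and (2) hold exactly for $C_{2^n}$, $C_3\times C_{2^n}$ and $C_3\rtimes C_{2^n}$.

\emph{That statement is false}, because $Q_8$ is liftable. Section \ref{slip} locates the error. Theorem \ref{main} contains the part that is true: (1) and (2) are equivalent, the three listed families are liftable, and they are the only liftable groups with no subgroup $Q_8$.

The correction is due to Scavia \cite[Theorem 1.5, Corollary 1.6]{Sc}. He proved that generalized quaternion groups are liftable and combined this with \cite{KM} to obtain (1)$\Leftrightarrow$(3). This is the only earlier proof of the corrected classification that I know.

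Scavia first reduces to Witt vectors over an algebraically closed field. He attaches a cohomology class to a quadratic form on $\End(V)$, shows that it is orthogonal to $H^1$, and applies duality. To identify this class with the lifting obstruction, he passes to the rational cohomology of the algebraic group $\GL_n$. There he quotes the theorem that $H^2_{\rm rat}(\GL_n,\mathfrak{gl}_n^{(1)})$ is one-dimensional and spanned by the Witt vector class, and he proves that his class is nonzero by a computation on the infinitesimal group scheme $\alpha_2$.

\subsection*{What is new}
The contribution of this paper is the proof. We keep Scavia's plan of proving orthogonality to $H^1$ and applying duality, but carry it out with a different description of the obstruction.

\begin{itemize}
\item We write the obstruction as a product $\alpha\beta$ of two classes of degree one. Checking this amounts to expanding the square of a sum, and works directly over any $R$ (Lemma \ref{square}). Rational cohomology, group schemes, the comparison theorem and the reduction to Witt vectors are no longer needed.
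\item Orthogonality follows from the sharper identity $\beta\xi\alpha=0$, which is read off from one diagram (Lemma \ref{triple}). Cyclic $2$-groups are covered by the same argument.
\item All the non-lifting results come from two binomial expansions (Section \ref{negative}). These replace the invariant $\theta$ of \cite{KM} and its separate matrix computations for $C_2\times C_2$ and $C_3\times C_3$.
\end{itemize}

The $2$-extension representing $\alpha\beta$, and its connection with Witt vectors, are classical; see \cite{FS}. The reductions in Section \ref{reductions} are known \cite{DF,KL,KM}, as is the change of coefficients in Lemma \ref{bicyclic} (\cite[Lemma 2.2]{Sc}, credited there to Florence). Our test modules for cyclic groups and for $C_2\times C_2$ are essentially those of \cite{KL,KM}. No result from these papers is assumed.

Apart from elementary group theory and the basic properties of $\Ext$ and cup products, we use two textbook theorems.

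\begin{itemize}
\item[(A)] A finite $p$-group with no subgroup $C_p\times C_p$ is cyclic, or $p=2$ and it is generalized quaternion \cite[VI.9.3]{Br}.
\item[(B)] (Poincar\'e duality \cite{St}.) If $X$ is a closed connected oriented $3$-manifold and $E$ is a local system of finite-dimensional $k$-vector spaces on $X$, then the cup product $H^2(X,E)\times H^1(X,E^*)\to H^3(X,k)\cong k$ is a perfect pairing.
\end{itemize}

\section{Reduction to Sylow subgroups}\label{reductions}

\begin{lemma}\label{red}
{\rm(a)} A direct summand of a module that lifts to $R$ also lifts to $R$.

{\rm(b)} Let $H\le G$. If $G$ is $R$-liftable, so is $H$. The converse holds if $p\nmid[G:H]$.
\end{lemma}

\begin{proof}
(a) A lift of a block diagonal representation has the form
$g\mapsto\left(\begin{smallmatrix}A_g&B_g\\ C_g&D_g\end{smallmatrix}\right)$,
where $B_g$ and $C_g$ have entries in $\m$. Hence $A_{gh}=A_gA_h+B_gC_h=A_gA_h$, and $g\mapsto A_g$ lifts the first block.

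(b) Induction and restriction take modules that lift to modules that lift. Every $kH$-module $U$ is a summand of $\operatorname{Res}\operatorname{Ind}U$. If $p\nmid[G:H]$, every $kG$-module $V$ is a summand of $\operatorname{Ind}\operatorname{Res}V$. Now apply (a).
\end{proof}

\section{Groups that are not liftable}\label{negative}

\begin{lemma}\label{cyclic}
The group $C_p$ is not $p$-liftable for $p\ge5$, and $C_9$ is not $3$-liftable.
\end{lemma}

\begin{proof}
Let a generator act by a unipotent Jordan block of size $d$, where $d=2$ for $C_p$ and $d=4$ for $C_9$. Let $1+N$ be any lift of this block to $\Z/p^2$. Then $N^d\equiv0$ and $N^{d-1}\not\equiv0 \pmod p$. So $pN^d=N^{2d}=0$ and $pN^{d-1}\ne0$. In the two cases, the binomial theorem gives
\[
(1+N)^p=1+pN\ne1,\qquad (1+N)^9=1+\tbinom93N^3=1+3N^3\ne1.\qedhere
\]
\end{proof}

\begin{lemma}\label{bicyclic}
For every prime $p$, the group $C_p\times C_p$ is not $p$-liftable.
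\end{lemma}

\begin{proof}
Let $R=(\Z/p^2)[t]/(f)$, where $f$ is a monic quadratic that is irreducible mod $p$. Then $k=\F_{p^2}$. Choose $\lambda\in k\setminus\F_p$, and let the two generators act on $V=k^2$ by
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$.

Suppose the group is $p$-liftable. Then $k\otimes_{\F_p}V$ lifts to $R$, by extension of scalars. Since $k\otimes_{\F_p}k\cong k\times k$, this module has $V$ as a summand. So $V$ lifts to $R$.

Let $1+N$ and $1+N'$ be the lifted generators. As $pN^2=pN'^2=0$, the relations $(1+N)^p=(1+N')^p=1$ read
\[
pN+N^p=0,\qquad pN'+N'^p=0.
\]
The module $R^2$ has a basis of the form $v,Nv$, and $N'$ commutes with $N$. So $N'=a+bN$ with $a,b\in R$. Reduction mod $p$ shows that $a\in pR$ and that $b$ lifts $\lambda$. Since $pa=a^2=0$, we get
\[
0=pN'+N'^p=pbN+b^pN^p=(b-b^p)\,pN.
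\]
But $b-b^p$ is a unit and $pN\neq0$, a contradiction.
\end{proof}

\section{Cyclic and quaternion $2$-groups are liftable}\label{positive}

In this section $p=2$, so there are no signs over $k$. We write
\[
\Ext^i(U,U')=H^i(G,\Hom_k(U,U')).
\]
Yoneda products are written in the order of composition. They agree with cup products followed by composition of linear maps. The trace induces $\tr\colon\Ext^i(U,U)\to H^i(G,k)$. By the commutativity of cup products and the symmetry of the matrix trace,
\begin{equation}\label{trace}
\tr(uv)=\tr(vu)\qquad\text{for }u\in\Ext^i(U,U'),\ v\in\Ext^j(U',U).
\end{equation}

For a $kG$-module $V$, consider the following four modules:
\begin{itemize}
\item $SV$, the symmetric square of $V$;
\item $FV\subset SV$, the span of the squares $v^2$;
\item $DV\subset V\otimes V$, the symmetric tensors;
\item $LV\subset DV$, the span of the tensors $v\otimes w+w\otimes v$.
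\end{itemize}
If $g$ has matrix $(g_{ij})$ in a basis $(e_i)$ of $V$, then it has matrix $F_g=(g_{ij}^2)$ in the basis $(e_i^2)$ of $FV$. Thus $F$ is extension of scalars along the Frobenius map $k\to k$. In particular, $F$ is exact. There are exact sequences
\begin{align*}
\alpha:&\quad 0\to FV\to SV\to LV\to0, & vw&\mapsto v\otimes w+w\otimes v,\\
\beta:&\quad 0\to LV\to DV\to FV\to0, & v\otimes v&\mapsto v^2.
\end{align*}
We use the same letters for their classes $\alpha\in\Ext^1(LV,FV)$ and $\beta\in\Ext^1(FV,LV)$.

\begin{lemma}\label{square}
If $\alpha\beta=0$ in $\Ext^2(FV,FV)$, then $FV$ lifts to $R$.
\end{lemma}

\begin{proof}
Use the basis $e_i^2$, $e_re_s$ $(r<s)$ of $SV$, and the basis $e_r\otimes e_s+e_s\otimes e_r$ $(r<s)$, $e_j\otimes e_j$ of $DV$. Expanding $(ge_r)(ge_s)$ and $ge_j\otimes ge_j$ shows that $g$ acts on these two modules by
\[
\begin{pmatrix}F_g&a_g\\0&L_g\end{pmatrix}
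\quad\text{and}\quad
\begin{pmatrix}L_g&b_g\\0&F_g\end{pmatrix},
\]
where $L_g$ is its matrix on $LV$, and
\[
(a_g)_{i,rs}=g_{ir}g_{is},\qquad (b_g)_{rs,j}=g_{rj}g_{sj}.
\]
So $\alpha$, $\beta$ and $\alpha\beta$ are represented by the cocycles $a_gL_g^{-1}$, $b_gF_g^{-1}$ and $a_gb_hF_{gh}^{-1}$. By hypothesis the last is the coboundary of a cochain, which we write as $c_gF_g^{-1}$. This means that
\begin{equation}\label{cob}
a_gb_h=F_gc_h+c_{gh}+c_gF_h.
\end{equation}

We have $2\in\m$ and $\m^2=0$. Hence $4=0$ in $R$, and for $x\in R$ both $2x$ and $x^2$ depend only on the residue of $x$. So the double and the square of an element of $k$ make sense in $R$. Let $T_g$ be the matrix $(g_{ij}^2)$ with the squares taken in $R$. It lifts $F_g$. The identity
\[
\Bigl(\sum_r g_{ir}h_{rj}\Bigr)^2=\sum_r g_{ir}^2h_{rj}^2+2\sum_{r<s}g_{ir}g_{is}\,h_{rj}h_{sj}
\]
says exactly that $T_{gh}=T_gT_h+2a_gb_h$. Together with \eqref{cob}, this gives
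\[
(T_g+2c_g)(T_h+2c_h)=T_gT_h+2(a_gb_h+c_{gh})=T_{gh}+2c_{gh}.
\]
Thus $g\mapsto T_g+2c_g$ is a lift of $FV$.
\end{proof}

\begin{lemma}\label{triple}
For every $\xi\in\Ext^1(FV,FV)$ we have $\beta\xi\alpha=0$ in $\Ext^3(LV,LV)$.
\end{lemma}

\begin{proof}
The cohomology of $G$ commutes with field extensions, so $\Ext^1(FV,FV)$ is spanned over $k$ by the image of $\Ext^1(V,V)$ under $F$. We may therefore assume that $\xi$ is obtained by applying $F$ to an exact sequence $0\to W\to Y\to V\to0$, where $W$ is a copy of $V$. Consider the commutative diagram
\[
\begin{array}{ccccccccccc}
0&\to&LW&\to&DW&\to&FY&\to&FV&\to&0\\[2pt]
&&\big\|&&\big\downarrow&&\big\downarrow&&\phantom{\iota}\big\downarrow\iota\\[2pt]
0&\to&LW&\to&W\otimes Y&\to&SY&\to&SV&\to&0,
\end{array}
\]
in which the vertical maps are inclusions and the middle horizontal maps are multiplication.

The top row is the splice of $\beta$ and $\xi$, so its class is $\beta\xi$. The bottom row is also exact. Indeed, a vector space splitting $Y=W\oplus V$ gives
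\[
W\otimes Y=(W\otimes W)\oplus(W\otimes V),\qquad SY=SW\oplus(W\otimes V)\oplus SV,
\]
and $SW=(W\otimes W)/LW$.

Let $\eta$ be the class of the bottom row. The diagram says that $\beta\xi=\eta\iota$. Also $\iota\alpha=0$, since an extension splits when it is pushed out along its own inclusion map. Hence $\beta\xi\alpha=\eta\iota\alpha=0$.
\end{proof}

\begin{proposition}\label{quat}
A cyclic or generalized quaternion $2$-group $G$ is $R$-liftable for every $R$ of residue characteristic $2$.
\end{proposition}

\begin{proof}
The group $G$ embeds in the group $S^3$ of unit quaternions, as $\langle\zeta\rangle$ or $\langle\zeta,j\rangle$ with $\zeta$ a complex root of unity. So $X=S^3/G$ is a closed oriented $3$-manifold with $\pi_1X=G$ and $\pi_2X=0$. A classifying space for $G$ is obtained from $X$ by attaching cells of dimension at least $4$. Hence the maps $H^i(G,E)\to H^i(X,E)$, which respect cup products, are bijective for $i\le2$ and every $kG$-module $E$.

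Let $V$ be a $kG$-module and take $E=\End_k(FV)$, which is self-dual under the trace form. By \eqref{trace} and Lemma \ref{triple},
\[
\tr(\alpha\beta\xi)=\tr(\beta\xi\alpha)=0\qquad\text{for all }\xi\in H^1(G,E).
\]
By (B), $\alpha\beta=0$. By Lemma \ref{square}, $FV$ lifts to $R$.

Now let $U$ be any $kG$-module, given by matrices. If all their entries are squares, as happens when $k$ is perfect, then taking square roots gives a module $V$ with $U\cong FV$, and we are done.

In general we use induction on the number of nonsquare entries, for all $R$ at once. Let $u\in R$ lift such an entry, and put $R'=R[t]/(t^2-u)$. This ring is local with square-zero maximal ideal $\m R'$, and the entry becomes a square in its residue field $k'$. By induction, $k'\otimes_kU$ lifts to $R'$. Since $R'$ is free of rank $2$ over $R$, this lift, viewed over $R$, is a lift of $U\oplus U$. By Lemma \ref{red}(a), $U$ lifts to $R$.
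\end{proof}

\section{Proof of Theorem \ref{main}}

(1)$\Rightarrow$(2) is trivial.

\smallskip
(2)$\Rightarrow$(3). By Lemmas \ref{red}(b), \ref{cyclic} and \ref{bicyclic}, $G$ contains no $C_p$ with $p\ge5$, no $C_9$, and no $C_p\times C_p$. Now apply (A) to the Sylow subgroups.

\smallskip
(3)$\Rightarrow$(1). By Lemma \ref{red}(b), it suffices to show that a Sylow $p$-subgroup is $R$-liftable, where $p$ is the residue characteristic of $R$. This is clear if that subgroup is trivial, and for $p=2$ it is Proposition \ref{quat}. There remains $C_3$, with $p=3$. By the Jordan normal form, its indecomposable modules are $k[t]/(t-1)^i$ for $i=1,2,3$. They lift to $R[t]/(f)$ with $f=t-1$, $t^2+t+1$ and $t^3-1$, respectively.

\smallskip
This completes the proof of the lifting statements. The passage to the explicit list is routine group theory.

\smallskip
(4)$\Rightarrow$(3). The two binary groups have orders $24$ and $48$. As subgroups of $S^3$ they have only one involution, so (A) applies. The other cases are clear.

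\smallskip
(3)$\Rightarrow$(4). Let $P$ be a Sylow $2$-subgroup and $C$ a Sylow $3$-subgroup. If $C$ is normal, then $G=C\rtimes P$ is on the list. Suppose it is not.

Let $K\le P$ be the kernel of the action of $G$ on the three cosets of $P$. Then $[G:KC]=[P:K]\le2$. The group $C$ does not centralize $K$, for otherwise it would be characteristic in $KC$ and so normal in $G$. By (A), $K$ is cyclic or generalized quaternion. Among such $2$-groups only $Q_8$ has an automorphism of order $3$. So $K\cong Q_8$, and $P$ is $Q_8$ or $Q_{16}$.

The involution $z$ of $K$ lies in every Sylow $2$-subgroup, so it is the only involution of $G$. The centralizer of $K$ is normal and does not contain $C$. It therefore lies in $P$, and so equals $\langle z\rangle$. Thus $G/\langle z\rangle$ is a subgroup of order $12$ or $24$ of $\operatorname{Aut}(Q_8)\cong S_4$. It is $A_4$ or $S_4$, and has the presentation
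\[
\langle x,y\mid x^r=y^3=(xy)^2=1\rangle,\qquad r=3\text{ or }4.
\]

Lift $x$ and $y$ to $G$. Multiplying them by $z$ if necessary, we arrange that $y^3=z$, and that $x^3=z$ if $r=3$. Since $z$ is the only involution, $(xy)^2=z$, and $x^4=z$ if $r=4$. So $G$ is a quotient of
\[
\langle x,y,z\mid x^r=y^3=(xy)^2=z,\ z^2=1\rangle.
\]
In this group $z$ is central, so its order is at most $2\,|G/\langle z\rangle|=|G|$. Hence this is a presentation of $G$, and $G$ is determined by its order, $24$ or $48$. The binary tetrahedral and binary octahedral groups have these orders, satisfy (3), and have non-normal Sylow $3$-subgroups. So $G$ is one of them. \qed

\section{The error in the original statement}\label{slip}

The claim that $Q_8$ is not $2$-liftable is \cite[Proposition 4.2]{KM}. Its proof derives a contradiction from the difference between the block traces of $J^2$ and $K^2$, where
\[
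J=\begin{pmatrix}0&0&1\\1&0&1\\0&1&1\end{pmatrix},\qquad
K=\begin{pmatrix}0&y&1\\y&y^2&y\\y^2&0&y\end{pmatrix},\qquad
y=\begin{pmatrix}0&1\\1&1\end{pmatrix}\in M_2(\Z/4).
\]
The central entry of $K^2$ is printed there as $1$. Since $y^2=y+1$, it is in fact $y^2+y^4=4y+3=3$. The diagonals of $J^2$ and $K^2$ are therefore $(0,1,2)$ and $(2y^2,3,2y^2)$. Both block traces equal $3$, and there is no contradiction.

\end{document}
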